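\documentclass[11pt]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Symmetry breaking and exceptional reflection groups]{Symmetry breaking,
exceptional reflection groups, and lifts of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    The maximal isotropy subgroup conjecture predicts that the equilibria
    created in a generic equivariant bifurcation have maximal isotropy groups.
    We decide it for the exceptional reflection groups: it is true for $H_4$
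    and false for $E_6$, $E_7$, and $E_8$. Hence it holds for an irreducible
    finite reflection group exactly when the Coxeter diagram is a path. For
    the four groups we determine all generic branches. In type $E_n$ exactly
    two orbits of branches have non-maximal isotropy, and both are unstable.
    The main observation is that for $H_4$, $E_7$, and $E_8$ the gradient of a
    second basic invariant lifts the Frobenius map modulo $11$, $5$, and $7$,
    respectively. The results carry over to adjoint representations of compact
    Lie groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a compact group acting orthogonally and absolutely irreducibly on
$V \cong \R^n$. A \Defn{bifurcation problem} is a smooth family
$X : V \times \R \to V$ of $G$-equivariant vector fields with
\[
    D_xX(0,\lambda) \ = \ \sigma(\lambda)\,\mathrm{Id},
    \qquad \sigma(0) = 0, \qquad \sigma'(0) \neq 0 .
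\]
The equilibrium $x=0$ changes its stability at $\lambda = 0$, and one asks how
much symmetry the equilibria created there retain. The \Defn{maximal isotropy
subgroup conjecture} (MISC) of Golubitsky~\cite{Gol} says that they retain as
much as possible: for an open and dense set of bifurcation problems, the
isotropy group of every zero $(x,\lambda)$ near $(0,0)$ with $x \neq 0$ is
maximal among the isotropy groups of nonzero vectors. It extends a conjecture
of Michel on the minima of invariant potentials; see~\cite{Michel}.

The conjecture is false in general~\cite{Chossat}, so the problem is to find
the representations for which it holds. Field and Richardson~\cite{FR} studied
this problem for finite reflection groups. They verified the MISC for several
types, among them $A_n$ and $B_n$, and disproved it for $D_n$. To our
knowledge, the groups $H_4$, $E_6$, $E_7$, and $E_8$ have remained undecided.
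We settle these cases and obtain the following classification.

\begin{thm}\label{thm:main}
    An irreducible finite reflection group of rank $n \ge 2$ satisfies the
    MISC if and only if its Coxeter diagram is a path. That is, the MISC holds
    for $A_n$, $B_n$, $I_2(m)$, $F_4$, $H_3$, $H_4$, and it fails for $D_n$
    $(n \ge 4)$, $E_6$, $E_7$, $E_8$.
\end{thm}

From now on $G$ is an irreducible finite reflection group of rank $n \ge 2$;
see~\cite{Hum} for background. A \Defn{mirror} is the fixed hyperplane of a
reflection in $G$, a \Defn{flat} is an intersection of mirrors, and an
\Defn{axis} is a flat of dimension one. The isotropy group of a point is
generated by the reflections that fix it. It is therefore maximal precisely
when the point lies on an axis.

Let $\pi_1 = \ip{x}{x},\pi_2,\dots,\pi_n$ be basic invariants of degrees
$2 = d_1 < d_2 \le \dots \le d_n$, and put $m := d_2$. Their gradients form a
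basis of the module of equivariant polynomial maps~\cite{Sol}. By Po\'enaru's
theorem~\cite{Poe} they also generate the smooth equivariant maps. So every
bifurcation problem has the form
\begin{equation}\label{eqn:normal}
    X(x,\lambda) \ = \ \sum_{i=1}^n g_i(x,\lambda)\, \nabla \pi_i(x)
\end{equation}
with smooth invariant functions $g_i$. The numbers $a := g_2(0,0)$ and
$b := g_3(0,0)$ are determined by a finite jet of $X$, and all genericity
conditions below involve only them.

Let $S \subset V$ be the unit sphere. A \Defn{branch} is the germ of a smooth
curve $r \mapsto (r\,u(r),\lambda(r))$, $r \ge 0$, of zeros of $X$ with
$u(r) \in S$ and $\lambda(0)=0$. We call it \Defn{unstable} if $D_xX$ has an
eigenvalue with positive real part at its points with small $r>0$. For the four
new cases of Theorem~\ref{thm:main} we find all branches.

\begin{thm}\label{thm:branches}
    Let $G$ be of type $H_4$, $E_6$, $E_7$, or $E_8$, and let $X$ be a
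    bifurcation problem with $a \neq 0$. For $E_6$ assume also $b \neq 0$.
    Then the zeros of $X$ near $(0,0)$ with $x \ne 0$ form finitely many
    branches.
    \begin{enumerate}
        \item[(i)] Every half-axis carries exactly one branch. For $H_4$ there
            are no others.
        \item[(ii)] For $E_n$ there are exactly two further orbits of
            branches. Their isotropy groups are of type $A_{n-2}$ and
            $A_{n-3} \times A_1$.
        \item[(iii)] The branches in {\rm (ii)} are unstable.
    \end{enumerate}
\end{thm}

For example, in the standard coordinates for $E_8$ the two additional orbits
leave the origin in the directions
\[
    \bigl(\tfrac{5+\sqrt{57}}{2},1,1,1,1,1,1,1\bigr)
    \quad \text{and} \quad
    \bigl(\sqrt2,-\sqrt2,1,1,1,1,1,1\bigr).
\]
The group $E_6$ behaves differently: its additional branches are tangent to
axes. For a gradient family $X = -\nabla \Phi$, part (iii) shows that the local
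minima of $\Phi$ on the branches have maximal isotropy. Thus Michel's
prediction is correct in type $E$ although the MISC is not.

In Section~\ref{sec:sphere} we recall the standard reduction to the critical
points of $\pi_2$ on $S$; see~\cite{Field}. We also give short proofs for the
infinite families and $H_3$. For these groups, and for $F_4$, no novelty is
claimed. Section~\ref{sec:frob} contains the main tool: for $F_4$, $H_4$,
$E_7$, and $E_8$ the number $p = m-1$ is prime, and Hensel's lemma matches the
complex critical directions of $\pi_2$ with the lines in $\mathbb{F}_p^n$. In
Section~\ref{sec:E78} we find the real ones for $E_7$ and $E_8$.
Section~\ref{sec:E6} treats $E_6$, where $\pi_2$ has circles of critical
points. Stability is the subject of Section~\ref{sec:stab} and Lie groups are
the subject of Section~\ref{sec:lie}.

The comparison between equivariant systems of parameters of degree $p$ and the
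root lattice modulo $p$ is due to Haiman~\cite{Hai}. The fixed points of such
systems were studied by Armstrong, Reiner, and Rhoades~\cite{ARR}.
Section~\ref{sec:frob} follows their point of view but does not depend on their
results.

\section{Reduction to the sphere and the infinite families}\label{sec:sphere}

Write $x = ru$ with $u \in S$, and let $\nabla_S$ be the gradient on $S$.
By~\eqref{eqn:normal} we have $X = r\rho\, u + r^{m-1}Y$, where
\begin{equation}\label{eqn:polar}
    \rho \ = \ \sum_{i \ge 1} d_i\, g_i(ru,\lambda)\, r^{d_i-2}\pi_i(u),
    \qquad
    Y \ = \ \sum_{i \ge 2} g_i(ru,\lambda)\, r^{d_i-m}\, \nabla_S\pi_i(u).
\end{equation}
Since $\rho(0,u,\lambda) = \sigma(\lambda)$ and $S$ is compact, the equation
$\rho = 0$ has a unique small solution $\lambda = \Lambda(r,u)$ for small $r$.
The function $\Lambda$ is smooth and invariant, and $\Lambda(0,u) = 0$. Hence
the zeros of $X$ near $(0,0)$ with $\|x\| = r > 0$ correspond to the zeros of
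\[
    Y_r(u) \ := \ Y(r,u,\Lambda(r,u)).
\]
This is an equivariant vector field on $S$. It is therefore tangent to every
flat and vanishes on every axis. In particular, every half-axis carries exactly
one branch. If $\pi_2$ is the only basic invariant of degree $m$, which is the
case unless $G = D_4$, then $Y_0 = a\,\nabla_S\pi_2$.

\begin{lem}\label{lem:morse}
    Let $G \neq D_4$ and $a \neq 0$, and assume that $\pi_2|_S$ is a Morse
    function. Then the nontrivial zeros of $X$ near $(0,0)$ form one branch
    for each critical point $u_0$ of $\pi_2|_S$. The points of this branch
    have the same isotropy group as $u_0$.
\end{lem}
\begin{proof}
    For small $r$, every zero of $Y_r$ is close to a critical point. By the
    implicit function theorem there is exactly one zero $u(r)$ close to $u_0$.
    By uniqueness it is fixed by the isotropy group of $u_0$. Being close to
    $u_0$, it is fixed by no other element.
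\end{proof}

We compute Hessians as follows. Let $f$ be a homogeneous invariant and
$\nabla f(x) = \mu x$ with $x \in V \setminus \{0\}$. The Hessian at $x$ of the
restriction of $f$ to the sphere through $x$ is $D^2f(x) - \mu\,\mathrm{Id}$ on
$x^\perp$. It commutes with the isotropy group of $x$, so every root orthogonal
to $x$ is an eigenvector. We write $s_k = \sum_i x_i^k$ for the power sums and
abbreviate $k$ equal coordinates $c$ by $c^{[k]}$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for the infinite families and $H_3$]
    For $I_2(m)$ take $\pi_2|_S = \cos m\theta$. For $A_n$ take $\pi_2 = s_3$
    on the hyperplane $s_1 = 0$. The coordinates of a critical point are roots
    of one quadratic polynomial, so they take two values $\alpha \ne \beta$.
    The Hessian has eigenvalues $\pm3(\alpha-\beta)$. For $B_n$ take
    $\pi_2 = s_4$. The critical points are the signed permutations of
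    $(c^{[k]},0^{[n-k]})$, and the eigenvalues are among $8c^2$ and $-4c^2$.

    For $H_3$ let $\pi_2$ be the product of the six linear forms dual to the
    diagonals of the icosahedron. Its zero set on $S$ consists of six great
    circles with $30$ transversal double points, which bound $32$ convex
    regions. On each region $\log|\pi_2|$ has negative definite Hessian, and
    thus exactly one critical point. So there are $62$ critical points, all
    nondegenerate, and they must lie on the $62$ half-axes.

    In all these cases $\pi_2|_S$ is Morse with critical points only on axes,
    and Lemma~\ref{lem:morse} proves the MISC.

    For $D_n$ with $n \ge 5$ we again take $\pi_2 = s_4$. The critical
    direction $(1^{[n-1]},0)$ is not an axis, so the MISC fails. For $D_4$ we
    may take $Y_0 = \nabla_S(as_4 + b\,x_1x_2x_3x_4)$. In the flat of the
    points $(1,1,1,t)$ its zeros are given by $(t^2-1)(4at-b) = 0$. If
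    $a \ne 0$ and $b \neq \pm 4a$, then $t = b/4a$ is a simple zero off the
    axes, and it persists for small $r$.
\end{proof}

\section{Lifts of Frobenius}\label{sec:frob}

In this section $G$ is one of $F_4$, $H_4$, $E_7$, $E_8$. Then $p := m-1$
equals $5$, $11$, $5$, $7$, respectively. We extend $\ip{\cdot}{\cdot}$
bilinearly to $V_\CC = V \otimes \CC$. An \Defn{eigenline} is a line
$\CC x \subset V_\CC$ with $\nabla\pi_2(x) \in \CC x$. This notion does not
depend on the choice of $\pi_2$, and the critical points of $\pi_2|_S$ are the
unit vectors on real eigenlines. A line $\CC x$ is \Defn{null} if
$\ip{x}{x} = 0$. Real lines are not null.

We fix a field embedding $\Q_p \subset \CC$ and let $L \subset V_\CC$ be the
$\Z_p$-span of the simple coroots. This lattice is $G$-stable. For $H_4$ we
take all roots of equal length and use that $\sqrt5 \in \Z_{11}$. In a basis of
$L$, the \Defn{Frobenius map} is $F(x) = (x_1^p,\dots,x_n^p)$. Modulo $p$ this
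polynomial map commutes with $\mathrm{GL}(L)$ and so does not depend on the
basis.

For $E_7$ and $E_8$ we need explicit invariants. We realize $E_7$ on
$\{x \in \R^8 : s_1 = 0\}$. The roots are the $e_i - e_j$ and the permutations
of $\frac12(1^{[4]},(-1)^{[4]})$. The group permutes the $56$ linear forms
$\pm(x_i+x_j)$, which gives the invariant
\begin{equation}\label{eqn:f7}
    f \ = \ \sum_{i<j}(x_i+x_j)^6 \ = \ -24s_6 + 15s_2s_4 + 10s_3^2 .
\end{equation}
We realize $E_8$ on $\R^8$. The roots are the $\pm e_i \pm e_j$ and the vectors
$\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Put
$P = x_1\cdots x_8$. The sums of $\ip{\alpha}{x}^8$ over the two kinds of roots
$\alpha$ are
\begin{gather*}
    -224s_8 + 112s_2s_6 + 140s_4^2 \quad \text{and} \\
    -136s_8 + 224s_2s_6 + 70s_4^2 - 210s_2^2s_4 + \tfrac{105}{2}s_2^4
    + 20160P .
\end{gather*}
Adding them, dropping the multiple of $s_2^4$, and dividing by $6$ gives the
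invariant
\begin{equation}\label{eqn:f8}
    f \ = \ -60s_8 + 56s_2s_6 + 35s_4^2 - 35s_2^2s_4 + 3360P .
\end{equation}
Neither polynomial is a multiple of a power of $s_2$, so we may take
$\pi_2 = f$ in both cases.

\begin{lem}\label{lem:lift}
    There is an equivariant polynomial map $\Theta : L \to L$, homogeneous of
    degree $p$ and with coefficients in $\Z_p$, such that
    $\Theta \equiv F \pmod p$ coefficientwise.
\end{lem}
\begin{proof}
    The orders $1152$ of $F_4$ and $14400$ of $H_4$ are prime to $p$, so we
    can take $\Theta = \frac{1}{|G|}\sum_{g \in G} g \circ F \circ g^{-1}$.

    For $E_8$ we have $L = \Z_7^8$. All coefficients in~\eqref{eqn:f8} but the
    first are divisible by $7$, so $\partial_i f \equiv 3x_i^7$ and we take
    $\Theta = \frac13\nabla f$.

    For $E_7$ we have $L = \{x \in \Z_5^8 : s_1 = 0\}$. The partial
    derivatives of the right-hand side of~\eqref{eqn:f7} are congruent to
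    $x_i^5$. Their sum is congruent to $s_1^5 = 0$, so the projection to the
    hyperplane changes nothing modulo $5$. We take $\Theta = \nabla f$.
\end{proof}

\begin{prop}\label{prop:hensel}
    The set $\mathcal{F} = \{x \in V_\CC : \Theta(x) = x\}$ is contained in
    $L$, and reduction modulo $p$ is an equivariant bijection
    $\mathcal{F} \to L/pL$. The eigenlines are the lines through nonzero
    points of $\mathcal{F}$, and there are $(p^n-1)/(p-1)$ of them. The
    function $\pi_2|_S$ is Morse.
\end{prop}
\begin{proof}
    Every point of $L/pL$ is fixed by $F$, and the Jacobian matrix of
    $\Theta(x) - x$ is congruent to $-\mathrm{Id}$. By Hensel's lemma each
    residue class contains exactly one fixed point of $\Theta$, and
    $D\Theta - \mathrm{Id}$ is invertible there. The resultant of the
    components of $\Theta$ is congruent to that of $F$, which is $1$. Hence
    $\Theta$ has no zero in $V_\CC \setminus \{0\}$, and the system
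    $\Theta(x) = x$ has no solution at infinity. By B\'ezout's theorem it has
    at most $p^n$ solutions. So we have found all of them, which proves the
    first claim.

    Since $d_3 > m$, we have
    $\Theta = \gamma\,\nabla\pi_2 + \delta\,\ip{x}{x}^{(p-1)/2}x$ with
    $\gamma,\delta \in \CC$. Here $\gamma \neq 0$, because $\Theta$ does not
    vanish on null lines. Thus $x \ne 0$ spans an eigenline if and only if
    $\Theta(x) = \kappa x$ for some $\kappa$, and then $\kappa \neq 0$. This
    line contains exactly $p-1$ nonzero fixed points, namely the $cx$ with
    $c^{p-1}\kappa = 1$. This proves the second claim.

    Finally, $D\Theta(x) - \kappa\,\mathrm{Id} = \kappa\,(D\Theta(cx) -
    \mathrm{Id})$ is invertible. For $x \in S$ its restriction to $x^\perp$ is
    $\gamma$ times the Hessian of $\pi_2|_S$.
\end{proof}

This is enough to settle $H_4$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:branches} for $H_4$]
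    There are $(11^4-1)/10 = 1464$ eigenlines. Every axis is one of them. The
    maximal parabolic subgroups have orders $120$, $20$, $12$, and $24$, so
    the number of axes is $60+360+600+300 = 1320$. We show that the other
    $144$ eigenlines are null.

    Identify $V$ with the quaternions, so that $G$ contains the left and right
    multiplications by the binary icosahedral group $I$~\cite[Sec.~2.13]{Hum}.
    Then $V_\CC = \CC^2 \otimes \CC^2$, with one copy of $I$ acting on each
    factor, and the pure tensors are null. In each factor there are $12$ lines
    on which some element of $I$ acts by a primitive tenth root of unity. They
    correspond to the vertices of the icosahedron. Let $v$ and $w$ span two
    such lines, and let $gv = \zeta v$ with $\zeta$ of order $10$. As
    $\nabla\pi_2$ is equivariant of degree $11$, the element $g \otimes 1$
    acts on $\nabla\pi_2(v \otimes w)$ by $\zeta^{11} = \zeta$. So this vector
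    lies in $v \otimes \CC^2$. In the same way it lies in $\CC^2 \otimes w$.
    Hence the $144$ null lines $\CC(v \otimes w)$ are eigenlines.

    All real eigenlines are therefore axes, and Lemma~\ref{lem:morse} applies.
\end{proof}

For the three Weyl groups we read off the isotropy groups from $L/pL$. Call a
point of $V_\CC$, or the line it spans, \Defn{planar} if the fixed space of its
isotropy group has dimension two.

\begin{prop}\label{prop:count}
    For $F_4$, $E_7$, and $E_8$, every eigenline is an axis or is planar. The
    planar eigenlines that are not null form at most $0$, $3$, and $4$ orbits,
    respectively.
\end{prop}
\begin{proof}
    We have $L/pL = Q/pQ$, where $Q$ is the coroot lattice. Let
    $\alpha_1,\dots,\alpha_n$ be the simple roots and $\sum_i n_i\alpha_i$ the
    highest root. For $q \in Q$ define integers $k_i = \ip{\alpha_i}{q}$ and
    $k_0$ by
    \begin{equation}\label{eqn:kac}
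        k_0 + n_1k_1 + \dots + n_nk_n \ = \ p .
    \end{equation}
    The simplex $k_0,\dots,k_n \ge 0$ is a fundamental domain for the affine
    reflection group $G \ltimes pQ$. The stabilizer of any of its points is
    generated by the reflections in the facets through that
    point~\cite[Sec.~4.8]{Hum}. So the $G$-orbits on $Q/pQ$ correspond to the
    points of $Q$ in the simplex. If exactly $j$ of the numbers
    $k_0,\dots,k_n$ are nonzero, then the isotropy group in $G$ has a fixed
    space of dimension $j-1$. By Proposition~\ref{prop:hensel} the same
    description applies to $\mathcal{F}$.

    The coefficients in~\eqref{eqn:kac} are
    \[
        F_4:\ 1,2,2,3,4; \qquad E_7:\ 1,1,2,2,2,3,3,4; \qquad
        E_8:\ 1,2,2,3,3,4,4,5,6 .
    \]
    In each case the four smallest add up to more than $p$. Hence $j \le 3$,
    which is the first claim. We count the solutions with $j = 3$ according to
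    the coefficients of the three nonzero $k_i$.

    For $F_4$ there is a single solution, with coefficients $(1,2,2)$.

    For $E_8$ the triples $(1,2,2)$, $(1,2,3)$, $(1,2,4)$, $(1,3,3)$,
    $(2,2,3)$ give $3$, $4$, $4$, $1$, $2$ solutions, so there are $14$.

    For $E_7$ the triples $(1,1,2)$, $(1,1,3)$, $(1,2,2)$ give $6$, $2$, $6$
    solutions. In Bourbaki's numbering
    $(n_1,\dots,n_7) = (2,2,3,4,3,2,1)$, and a solution belongs to $Q$ exactly
    when $k_2+k_5+k_7$ is even. This leaves $3+1+3 = 7$.

    So $\mathcal{F}$ has $1$, $7$, and $14$ orbits of planar points for $F_4$,
    $E_7$, and $E_8$. On an eigenline that is not null, the invariant
    $\ip{x}{x}$ takes $(p-1)/2$ different values at the nonzero points of
    $\mathcal{F}$. Each orbit of such lines thus accounts for at least
    $(p-1)/2$ orbits of points. This gives the bounds $\lfloor 1/2 \rfloor$,
    $\lfloor 7/2 \rfloor$, and $\lfloor 14/3 \rfloor$.
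\end{proof}

Together with Lemma~\ref{lem:morse}, this proves Theorem~\ref{thm:main} for
$F_4$.

\section{The groups $E_7$ and $E_8$}\label{sec:E78}

Reduction modulo $p$ does not tell us which eigenlines are real. We decide this
by exhibiting as many orbits as Proposition~\ref{prop:count} allows.

\begin{prop}\label{prop:E78}
    For $E_7$ and $E_8$, the critical points of $\pi_2|_S$ off the axes form
    exactly two orbits. Their directions and isotropy groups are
    \[
        \begin{array}{l@{\qquad}ll@{\qquad}ll}
            E_7: & (2\sqrt6-3,\,-2\sqrt6-3,\,1^{[6]}), & A_5; &
                   (-11,\,3,\,3,\,1^{[5]}), & A_4 \times A_1; \\[3pt]
            E_8: & (\tfrac{5+\sqrt{57}}{2},\,1^{[7]}), & A_6; &
                   (\sqrt2,\,-\sqrt2,\,1^{[6]}), & A_5 \times A_1 .
        \end{array}
    \]
    At these points the Hessian is indefinite.
\end{prop}
\begin{proof}
    Table~\ref{tab:planes} lists seven families of points $x(t)$. Each family
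    spans a flat of dimension two, and the table gives the type of the root
    system orthogonal to it. Put $N(t) = \ip{x(t)}{x(t)}$. With $f$ as
    in~\eqref{eqn:f7} and~\eqref{eqn:f8}, put
    \[
        \varphi(t) = \tfrac1{12}f(x(t)) \ \text{ for } E_7, \qquad
        \varphi(t) = \tfrac12 f(x(t)) + 2N(t)^4 \ \text{ for } E_8 .
    \]
    The gradient of $f$ is tangent to the flat. So for $t \in \CC$ with
    $N(t) \neq 0$, the point $x(t)$ spans an eigenline if and only if $t$ is a
    critical point of $\varphi/N^{m/2}$, that is, a root of
    \[
        \Delta \ := \ \varphi'N - \tfrac m2\, \varphi N' .
    \]
    The polynomials $\varphi$ and $\Delta$ in the table are obtained by
    substitution.

    \begin{table}[ht]
    \[
    \small
    \begin{array}{c|c|c|l}
        G & \text{type} & x(t) & \\ \hline\hline
        E_7 & D_5 & (t-1,-t-1,-3,1^{[5]})
            & \varphi = t^6+40t^4+640t^2+768 \\
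        & & & \Delta = -64\,t\,(t^2-4)\,\underline{(t^2+44)} \\[3pt]
        & A_5 & (t-3,-t-3,1^{[6]})
            & \varphi = t^6+60t^4+240t^2+4032 \\
        & & & \Delta = -96\,t\,(t^2-16)\,\underline{(t^2-24)} \\[3pt]
        & A_4 \times A_1 & (-2t-5,t,t,1^{[5]})
            & \varphi = 33t^6+330t^5+1675t^4+4700t^3 \\
        & & & \qquad {}+7975t^2+8250t+4365 \\
        & & & \Delta = -320\,(3t+5)(t^2-1)(t+3)\,\underline{(t-3)} \\[3pt]
        \hline
        E_8 & D_6 & (t,1,0^{[6]})
            & \varphi = t^6+12t^4+t^2 \\
        & & & \Delta = -2\,t\,(t^2-1)\,\underline{(t^4+22t^2+1)} \\[3pt]
        & D_5 \times A_1 & (t,1,1,0^{[5]})
            & \varphi = 2t^6+13t^4-20t^2+14 \\
        & & & \Delta = -4\,t\,(t^2-1)(t^2-4)\,\underline{(t^2+12)} \\[3pt]
        & A_6 & (t,1^{[7]})
            & \varphi = 7\,(t^6-21t^4+175t^2+240t+117) \\
        & & & \Delta = -14\,(t^2-1)(t-5)(t+3)(t+7) \\
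        & & & \qquad {}\cdot\underline{(t^2-5t-8)} \\[3pt]
        & A_5 \times A_1 & (t,-t,1^{[6]})
            & \varphi = 14t^8-120t^6+468t^4-408t^2+270 \\
        & & & \Delta = 1152\,t\,(t^2-1)(t^2-4)\,\underline{(t^2-2)}
    \end{array}
    \]
    \caption{The second basic invariant on seven flats. The roots of the
    underlined factors give planar eigenlines.}\label{tab:planes}
    \end{table}

    Let $t$ be a root of an underlined factor. Then $N(t) \neq 0$. Moreover,
    $x(t)$ lies only on the mirrors that contain the whole flat. For
    $t \notin \Q$ this holds because the mirrors are defined over $\Q$. For
    the remaining point $(-11,3,3,1^{[5]})$ it holds because no further
    coordinates coincide and no four coordinates add up to zero. So $x(t)$
    spans a planar eigenline that is not null, and its isotropy group has the
    type shown.

    The types are distinct, so we have found three orbits of such eigenlines
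    for $E_7$ and four for $E_8$. By Proposition~\ref{prop:count} there are no
    others. In the rows $D_5$, $D_6$, and $D_5 \times A_1$ the underlined
    factor has no real root, so these orbits contain no real line. The other
    rows give the points in the statement. As $-\mathrm{Id} \in G$, each orbit
    of real lines yields one orbit of critical points.

    At $t = 2\sqrt6$, $3$, $\frac{5+\sqrt{57}}2$, $\sqrt2$ the respective
    polynomial $\Delta$ has negative derivative. Hence the Hessian is negative
    along the flat. The root $e_7-e_8$ is orthogonal to all four points, and
    its eigenvalue $\partial_7^2f - \partial_7\partial_8f - \mu$ equals
    \begin{align*}
        &-720 + 180s_2 + 120s_3 + 30s_4 - 6f/s_2 && \text{for } E_7, \\
        &-2880 + 1344s_2 - 280(s_2^2-2s_4) - 6720P && \text{for } E_8 .
    \end{align*}
    Here we used $\mu = 6f/s_2$ for $E_7$ and $\mu = \partial_7f$ for $E_8$.
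    The values at the four points are $13824$, $82944$,
    $50040 + 18900(5+\sqrt{57})$, and $3840$. They are positive, so the
    Hessian is indefinite.
\end{proof}

Lemma~\ref{lem:morse} and Propositions~\ref{prop:hensel} and~\ref{prop:E78}
prove Theorem~\ref{thm:main} and Theorem~\ref{thm:branches}\,(i),(ii) for $E_7$
and $E_8$.

\section{The group $E_6$}\label{sec:E6}

We realize $E_6$ on $V = \{(x,y) \in \R^6 \times \R : s_1 = 0\}$, where the
power sums refer to $x$ only. The roots are $(e_i-e_j,0)$, $(0,\pm\sqrt2)$, and
$(\frac12\varepsilon,\pm\frac1{\sqrt2})$, where $\varepsilon$ is a permutation
of $(1,1,1,-1,-1,-1)$. The group permutes the $27$ linear forms
$x_i \pm y/\sqrt2$ and $-x_i-x_j$. We let $\pi_3$ be the sum of their sixth
powers and $\pi_2$ the sum of their fifth powers divided by $60$. Thus
\[
    \pi_2 \ = \ \tfrac15 s_5 + \tfrac16 s_3\,(y^2 - s_2).
\]
An \Defn{$\boldsymbol{A_2}$-circle} is the intersection of $S$ with the plane
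spanned by a root subsystem of type $A_2$. These circles form one orbit. Two of
the planes are
\[
    Z = \{(c,c,c,-c,-c,-c;\,y)\} \quad \text{and} \quad
    Z' = \{(0,0,0,x_4,x_5,x_6;\,0) \in V\} .
\]

To find the critical points, we move them into a fixed mirror and work with the
symmetric group that acts there, as Friedl, Riener, and Sanyal~\cite{FRS} do
with classical subgroups of exceptional groups. As in Timofte's degree
principle~\cite{Tim}, the low degree then limits the number of distinct
coordinates.

\begin{lem}\label{lem:E6}
    The critical set of $\pi_2|_S$ consists of the $A_2$-circles and finitely
    many nondegenerate points on axes. At a point of an $A_2$-circle that is
    not a multiple of a root, the Hessian is nondegenerate normal to the
    circle.
\end{lem}
\begin{proof}
    The Jacobian determinant of the basic invariants vanishes only on
    mirrors~\cite[Sec.~3.13]{Hum}. So a critical point lies on a mirror. All
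    mirrors are conjugate, and we may assume $y=0$. The Lagrange conditions
    then say that all $x_i$ are roots of
    \[
        R(t) \ = \ t^4 - \tfrac12 s_2t^2 - (\tfrac13s_3 + \mu)\,t - \nu
    \]
    for some $\nu$, where $\mu = 5\pi_2/s_2$. The Hessian has the eigenvalue
    $R'(x_i)$ on $e_i - e_j$ whenever $x_i = x_j$, and the eigenvalue
    $\frac13s_3 - \mu$ in the $y$-direction.

    If $x$ has two distinct coordinates, then up to order and scaling it is
    $(5,(-1)^{[5]})$, $(2,2,(-1)^{[4]})$, or $(1^{[3]},(-1)^{[3]})$. The last
    point lies in $Z$. The first two lie on axes. The eigenvalues are $-18$
    and $36$ at the first, and they all equal $9$ at the second.

    Now let $x$ have three distinct coordinates $\alpha,\beta,\gamma$. Let
    $\delta$ be the fourth root of $R$ and let $z_1,z_2,z_3$ be the remaining
    coordinates. The roots of $R$ have sum $0$ and sum of squares $s_2$. Hence
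    \[
        z_1+z_2+z_3 = \delta, \qquad z_1^2+z_2^2+z_3^2 = \delta^2, \qquad
        z_1z_2+z_1z_3+z_2z_3 = 0 .
    \]
    If some $z_i$ equals $\delta$, then the other two vanish. So $0$ is one of
    $\alpha,\beta,\gamma,\delta$, and $x$ has three zero coordinates.
    Otherwise all $z_i$ lie in $\{\alpha,\beta,\gamma\}$. They cannot be
    distinct, since then $\delta = -\delta$ and all $z_i$ would vanish. So we
    may assume $z_1 = z_2 = \alpha$, and then $\alpha(\alpha+2z_3) = 0$. If
    $\alpha = 0$, there are again three zero coordinates. If not, $x$ is a
    permutation of a multiple of $(4,1,1,-2,-2,-2)$. Reflecting this point in
    the roots $(\frac12\varepsilon,\frac1{\sqrt2})$, first for
    $\varepsilon = (1,1,-1,1,-1,-1)$ and then for
    $\varepsilon = (-1,1,-1,-1,1,1)$, gives $(1,1,1,-5,1,1;0)$, which was
    treated above.

    It remains to consider $Z'$. There the Lagrange conditions hold with
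    $\mu = \nu = 0$ and $R(t) = t(t-x_4)(t-x_5)(t-x_6)$. The pointwise
    stabilizer of $Z'$ is of type $A_2 \times A_2$, and its two factors
    contain the reflections in $(e_1-e_2,0)$ and in $(0,\sqrt2)$. By Schur's
    lemma the normal Hessian has the eigenvalues $-x_4x_5x_6$ and $x_4x_5x_6$,
    each twice. They vanish only at multiples of roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Theorem~\ref{thm:branches}\,(i),(ii) for $E_6$]
    For small $r > 0$, the zeros of $Y_r$ are close to the critical set of
    $\pi_2|_S$. By compactness it suffices to find them near each critical
    point $u_0$. If $u_0$ is nondegenerate, it lies on an axis and is the only
    zero nearby. Two cases remain.

    \textbf{Case 1: $u_0$ lies on an $A_2$-circle and is not a multiple of a
    root.} The component of $Y_r$ normal to the circle vanishes on the circle,
    and by Lemma~\ref{lem:E6} its normal derivative at $u_0$ is invertible. So
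    all zeros near $u_0$ lie on the circle.

    We may take the circle to be $S \cap Z$, with angle $\theta$ measured from
    $\omega := (0,1) \in V$. The twelve points with $\sin 6\theta = 0$ lie on
    axes, of types $A_5$ and $A_2 \times A_2 \times A_1$ alternately. Hence
    each trigonometric polynomial $\partial_\theta\pi_i$ is divisible by
    $\sin6\theta$. We have $\pi_2 = 0$ on $Z$. The sextic $\pi_3$ takes the
    values $\frac32$ at $\theta = 0$ and $\frac{11}{6}$ at
    $\theta = \frac\pi2$. (In particular, it is a basic invariant.) It follows
    that $\pi_3 = \frac53 - \frac16\cos6\theta$. So on the whole circle
    \begin{equation}\label{eqn:circle}
        Y_r \ = \ r\,(b + O(r))\,\sin 6\theta\ \partial_\theta ,
    \end{equation}
    and this vanishes only on axes.

    \textbf{Case 2: $u_0$ is a multiple of a root.} We may assume
    $u_0 = \omega$. By~\eqref{eqn:polar}, a zero $u = (x,y)$ of $Y_r$ is a
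    critical point on $S$ of a polynomial $\pi_2 + \sum_{i\ge3}c_i\pi_i$ with
    constants $c_i = O(r)$. This is a polynomial in $s_2,\dots,s_6$ and $y$.
    So the Lagrange conditions say that a univariate polynomial of degree at
    most five takes the same value at all $x_i$. As $(r,u) \to (0,\omega)$,
    its part of degree at least two tends to $t^4 + \frac12t^2$. It is
    therefore strictly convex on $[-1,1]$, and $x$ has at most two distinct
    coordinates.

    Up to a permutation we thus have $u = (v\sin\theta,\cos\theta)$, where
    $\theta \in \R$ is small and $v$ is the unit vector in one of the
    directions
    \[
        (5,(-1)^{[5]}), \qquad (2,2,(-1)^{[4]}), \qquad (1^{[3]},(-1)^{[3]}).
    \]
    The third direction is covered by~\eqref{eqn:circle}. For the first two,
    $s_3(v) > 0$, and the points $u$ span a flat with pointwise stabilizer
    $A_4$ or $A_3 \times A_1$.

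    The isotropy group $A_5$ of $\omega$ acts irreducibly on $\omega^\perp$.
    So the Hessian of $\pi_3|_S$ at $\omega$ is scalar, and by Case~1 it is
    $6\,\mathrm{Id}$. Using $x$ as a local coordinate on $S$, we obtain
    \begin{equation}\label{eqn:local}
        Y_r \ = \ \nabla\bigl(\tfrac16\,a\,s_3 + 3\,b\,r\,s_2\bigr)
        + O\bigl(\|x\|\,(\|x\|+r)^2\bigr).
    \end{equation}
    On the circle $u = (v\sin\theta,\cos\theta)$, the field $Y_r$ is therefore
    $\theta\,\partial_\theta$ times a smooth function of the form
    $\frac12a\,s_3(v)\,\theta + 6br + O(\theta^2+r^2)$. By the implicit
    function theorem this function has exactly one small zero,
    \begin{equation}\label{eqn:theta}
        \theta(r) \ = \ -\frac{12\,b}{a\,s_3(v)}\,r + O(r^2).
    \end{equation}
    It is nonzero for small $r>0$, so the corresponding point is not on an
    axis. Each of the two choices of $v$ thus contributes exactly one orbit of
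    branches, with isotropy $A_4$ and $A_3 \times A_1$, respectively.
\end{proof}

By~\eqref{eqn:theta}, each of the $72$ half-axes spanned by a root is tangent
to $6+15$ branches of smaller isotropy.

\section{Stability}\label{sec:stab}

The additional branches come from saddle points on the sphere. We check that
the coupling with the radial direction is too weak to stabilize them.

\begin{proof}[Proof of Theorem~\ref{thm:branches}\,(iii)]
    In the coordinates $(\log r,u)$ the vector field $X(\cdot,\lambda)$ is
    $(\rho,\,r^{m-2}Y)$. At a zero of $X$, the matrix $r^{2-m}D_xX$ is
    therefore conjugate to
    \[
        \begin{pmatrix} A & B \\ C & D \end{pmatrix},
        \qquad A \in \R, \quad B = r^{2-m}\partial_u\rho, \quad
        C = r\,\partial_rY, \quad D = \partial_uY .
    \]
    All invariants of degree less than $m$ are radial, so
    $\partial_u\bigl(g_i(ru,\lambda)\bigr) = O(r^m)$. Hence~\eqref{eqn:polar}
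    gives $B = mY + O(r) = O(r)$. Clearly $C = O(r)$.

    For $E_7$ and $E_8$ we have $D = aH + O(r)$, where $H$ is one of the
    indefinite Hessians of Proposition~\ref{prop:E78}. So the matrix is within
    $O(r)$ of a symmetric matrix that has a fixed positive eigenvalue.

    For $E_6$ the field $Y$ vanishes at $\omega$ for all $r$ and $\lambda$,
    and $u(r) - \omega = O(r)$. Hence $C = O(r^2)$. After rescaling the first
    coordinate by $r^{1/2}$, both $B$ and $C$ are $O(r^{3/2})$. The
    expansion~\eqref{eqn:local} also holds for $Y$ at fixed $\lambda = O(r)$.
    So up to $O(r^2)$, the block $D$ is the Hessian of
    $\frac16as_3 + 3brs_2$ at $x = \theta(r)v$. By~\eqref{eqn:theta}, its
    eigenvalues on $v$ and on $e_5 - e_6$ are, up to $O(r^2)$,
    \[
        -6br \quad \text{and} \quad 6br\,\bigl(1 - 2v_6/s_3(v)\bigr).
    \]
    They have opposite signs, because $v_6 < 0 < s_3(v)$. So the matrix is
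    within $O(r^{3/2})$ of a symmetric matrix with a positive eigenvalue of
    order $r$.

    Now let a symmetric $n \times n$ matrix be perturbed by a matrix of norm
    $\epsilon$. The new eigenvalues lie in the union of the $\epsilon$-discs
    around the old ones, and by continuity every component of this union
    contains one of them. Hence every old eigenvalue is within $2n\epsilon$ of
    a new one. In both cases this gives an eigenvalue with positive real part.
\end{proof}

\section{Compact Lie groups}\label{sec:lie}

\newcommand\kk{\mathfrak{k}}
\newcommand\tor{\mathfrak{t}}
\newcommand\su{\mathfrak{su}}
Let $K$ be a compact connected simple Lie group of rank $n \ge 2$, acting on
its Lie algebra $\kk$. Let $\tor$ be the Lie algebra of a maximal torus and $G$
the Weyl group.

\begin{cor}
    The adjoint representation of $K$ satisfies the MISC if and only if the
    Dynkin diagram of $K$ has no branch node. In type $E_n$, the nontrivial
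    zeros near $(0,0)$ of a generic bifurcation problem have exactly two
    non-maximal isotropy types. Their Lie algebras are
    $\su(n-1) \oplus \R^2$ and $\su(n-2) \oplus \su(2) \oplus \R^2$.
\end{cor}
\begin{proof}
    Since $\tor$ is the fixed space of the torus, a bifurcation problem $X$ on
    $\kk$ restricts to a bifurcation problem for $G$ on $\tor$. Every
    $K$-orbit meets $\tor$ in one $G$-orbit, so the orbits of zeros
    correspond. The isotropy group of $x \in \tor$ is connected and of full
    rank, and its roots are those that vanish at $x$. It is thus maximal
    exactly when $x$ lies on an axis. By Chevalley's restriction theorem the
    $\pi_i$ extend to $K$-invariant polynomials on $\kk$. Adding multiples of
    their gradients to $X$ changes $a$ and $b$ arbitrarily. Hence our
    conditions on $a$ and $b$ are open and dense for $K$ as well, and the
    claims follow from Theorems~\ref{thm:main} and~\ref{thm:branches}.
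\end{proof}

\end{document}
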